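# The Sharp Mass Gap of Snyder Space-time and its Extremal Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ali has argued heuristically that the quanta of Snyder's space-time have mass $2M$, where $M=\hbar/(\kappa\ell_{\rm Pl}c)$, and the shape of a 24-cell. We replace both arguments by theorems. In every integrable representation of Snyder's algebra with mass squared bounded below, the mass spectrum begins exactly at $M$. Above this gap momentum space is hyperbolic, and the invariant interval acts on it as the Laplacian. We determine the spectrum of this operator on the regular 24-cell with vertices on the shell $m=M$. It is $\{0\}\cup\{2\}\cup[9/4,\infty)$, and the eigenvalue $2$ has multiplicity four. Every other right-angled polytope with vertices on that shell has a strictly smaller spectral gap. Consequences for hyperbolic 4-manifolds are given.

## I. Introduction

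Snyder's model of 1947 makes a fundamental length compatible with Lorentz invariance by giving up the commutativity of the coordinates [1]. Set $\hbar=c=1$, $a=\kappa\ell_{\rm Pl}$ and $M=1/a$. The momenta commute, the Lorentz generators $J_{\mu\nu}$ act as usual, and

$$[x_\mu,x_\nu]=ia^2J_{\mu\nu},\qquad [x_\mu,p_\nu]=i(\eta_{\mu\nu}+a^2p_\mu p_\nu),\tag{1}$$

with $\eta=\mathrm{diag}(-1,1,1,1)$. The algebra is normally realized on a de Sitter momentum space, where $M$ is an *upper* bound on mass [4,5]. Its spatial representations were studied in [6]. Mignemi noticed a nonrelativistic branch with momenta bounded below, but judged it unviable [7].

Ali proposed that Eq. (1) produces a mass gap [2]. He inserted the energy $M$ and the imaginary momentum $i\sqrt3M$ into the dispersion relation and obtained $m=2M$. He then chose the 24-cell as the shape of the quantum, guided by its self-duality and by the number of elementary particles. The proposal was developed in [3]. These arguments do not determine the spectrum of an operator, and the shape remains a postulate.

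We prove three results. Theorem 1 gives the mass gap and corrects its value to $M$. Theorem 2 gives the exact spectrum of the 24-cell in the resulting hyperbolic momentum space. Theorem 3 shows that the size of the spectral gap singles out this shape.

The hyperbolic 24-cell is known to be extremal for volume. It builds hyperbolic 4-manifolds of least volume [8], and it is the smallest ideal right-angled 4-polytope [9,10]. On the spectral side, Bergeron and Clozel deduced from Arthur's classification that congruence quotients of $\mathbb H^4$ have $\lambda_1\ge2$ [11], and the value $2$ occurs at large level [12]. For a given group, those results do not decide whether $2$ occurs or whether other eigenvalues lie just below $9/4$. Kelmer and Yu computed the Eisenstein series of the full integral Lorentz group, which in this dimension has no exceptional pole [13]. We follow their use of integral light-cone vectors, but compute the whole $24\times24$ scattering matrix and find a pole in one component. Our bound for cusp forms is in the tradition of Roelcke and Huxley [14]. We do not use [11], and we know of no earlier determination of this spectrum.

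## II. Space-time quanta and the mass threshold

Write $ap^\mu=\xi^\mu/\xi^4$ and $\langle\xi,\xi\rangle=-(\xi^0)^2+\sum_{i=1}^4(\xi^i)^2$. With $K_{AB}=\xi_B\partial_A-\xi_A\partial_B$, the operators

$$x_\mu=iaK_{\mu4},\qquad J_{\mu\nu}=iK_{\mu\nu}\tag{2}$$

satisfy Eq. (1). Thus Eq. (1) is the infinitesimal form of the action of $G=\mathrm{Spin}(4,1)$ on the projective momentum space $\mathbb{RP}^4$.

As with Weyl's form of the canonical commutation relations, we work with the integrated form. A *representation* consists of a continuous unitary representation $U$ of $G$ on a nonzero separable Hilbert space, together with commuting self-adjoint momenta whose joint spectral measure $\Pi$ obeys $U(g)\Pi(B)U(g)^{-1}=\Pi(gB)$. The mass squared is

$$m^2=-p_\mu p^\mu=M^2\left(1-\frac{\langle\xi,\xi\rangle}{(\xi^4)^2}\right).\tag{3}$$

**Theorem 1.** *Every representation is a direct sum of at most three subrepresentations, in which the spectrum of $m^2$ is respectively*

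$$(-\infty,M^2],\qquad\{M^2\},\qquad[M^2,\infty).$$

*The first and third spectra are absolutely continuous, and all three types occur. Hence, if $m^2$ is bounded below, the mass spectrum begins exactly at*

$$m_\kappa=M=\frac{\hbar}{\kappa\ell_{\rm Pl}c}.\tag{4}$$

*Proof.* The group $G$ has three orbits in $\mathbb{RP}^4$, on which $\langle\xi,\xi\rangle$ is positive, zero and negative. Their spectral projections commute with $U$ and $\Pi$, which gives the decomposition.

In a nonzero summand, covariance makes the family of $\Pi$-null sets invariant under $G$. A homogeneous space has only one quasi-invariant measure class, that of smooth volume [15]. By Eq. (3), the momenta in the two open orbits therefore have the measure class of $d^4p$ on $\{m^2<M^2\}$ and on $\{m^2>M^2\}$. On the remaining orbit $m^2=M^2$. This gives the three spectra.

Square-integrable half-densities on each orbit furnish a representation of each type. If $m^2$ is bounded below, the first summand is absent, and Eq. (4) follows. ∎

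By Mackey's imprimitivity theorem [15], the irreducible representations of the third type are labelled by two spins, since the stabilizer is $SU(2)\times SU(2)$.

The value $2M$ is neither an eigenvalue nor an edge of the spectrum in any representation. The idea of [2], that mass appears where the commutator degenerates, does survive in covariant form. Indeed

$$\det(\eta_{\mu\nu}+a^2p_\mu p_\nu)=m^2/M^2-1,$$

which vanishes exactly at the threshold (4).

## III. Shape of the space-time quanta

Above the gap, momentum space is the hyperbolic space $\mathbb H^4=\{\langle\xi,\xi\rangle=-1,\ \xi^0>0\}$. Its sphere at infinity is the projective closure of the shell $m=M$. No Wick rotation is needed to obtain this Riemannian geometry.

The squared proper time $-x_\mu x^\mu$ does not commute with the coordinates. Its invariant completion is the quadratic Casimir. In the spinless representation, Eq. (2) gives

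$$\mathcal T^2=-x_\mu x^\mu-\frac{a^2}{2}J_{\mu\nu}J^{\mu\nu}=\frac{a^2}{2}K_{AB}K^{AB}=-a^2\Delta,\tag{5}$$

where $\Delta$ is the Laplacian of $\mathbb H^4$.

In flat Euclidean space, a rectangular box in momentum space with reflecting walls puts positions on a lattice. The first nonzero eigenvalue of $x^2$ is then the square of the shortest spacing. We adopt the curved analogue as our definition. A **cell** is a finite-sided convex polytope $P\subset\mathbb H^4$ of finite volume whose dihedral angles are all right angles and whose vertices all lie on the threshold shell. Geometers call such polytopes ideal right-angled.

Reflections in the walls of a cell tile momentum space. On the invariant functions, $\Delta$ becomes the Neumann Laplacian of $P$. The least nonzero interval is $a\sqrt{\lambda_1(P)}$, where

$$\lambda_1(P)=\inf\left\{\frac{\int_P|\nabla f|^2}{\int_Pf^2}:\ \int_Pf=0\right\}.$$

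Let $D_4$ be the lattice of integer 4-vectors with even coordinate sum, and let $D_4^*=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$ be its dual. The regular 24-cell $\mathcal C$ is described as follows [8,9].

- It is given by $\langle\xi,r_\alpha\rangle\le0$, where $r_\alpha=(1;\alpha)$ and $\alpha$ runs over the 24 roots $\pm e_i\pm e_j$.
- Its vertices are the null vectors $w_q=(1;q)$, where $q$ runs over the set $\mathcal Q$ of 24 unit vectors in $D_4^*$.
- It is right-angled, has volume $4\pi^2/3$, and has symmetry group $W(F_4)$.

**Theorem 2.** *The Neumann spectrum of $-\Delta$ on $\mathcal C$ is*

$$\{0\}\cup\{2\}\cup[9/4,\infty).\tag{6}$$

*The eigenvalue $0$ is simple. The eigenvalue $2$ has multiplicity four, and its eigenspace is the vector representation of $W(F_4)$.*

**Theorem 3.** *Every cell satisfies $\lambda_1(P)\le2$. Equality holds if and only if $P$ is isometric to the regular 24-cell.*

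Theorem 2 is proved in Sections IV and V. For Theorem 3 we also use a recent result of Kolpakov: *an ideal right-angled 4-polytope not isometric to $\mathcal C$ has volume at least $8\pi^2/3$* [10, Theorem 1.2]. Given these, Theorem 3 follows from the next lemma. Its proof is Weinberger's trial-function argument [16], which is exactly solvable at this volume.

**Lemma 1.** *A convex polytope $P\subset\mathbb H^4$ with $8\pi^2/3\le|P|<\infty$ has $\lambda_1(P)<2$.*

*Proof.* Use polar coordinates $(r,\theta)\in\mathbb R_+\times S^3$ about a point $o$, and put $\sigma=\tanh^2(r/2)$. The ball $\mathcal B=\{\sigma\le1/3\}=\{\cosh r\le2\}$ has volume

$$2\pi^2\int_1^2(v^2-1)\,dv=\frac{8\pi^2}{3}.$$

Let $g(r)=\sqrt\sigma(1-\sigma)$ on $\mathcal B$, continued as a constant outside, and let $f_i=g(r)\theta_i$.

Choose $o$ to minimize $\int_P\tilde g(\mathrm{dist}(o,\xi))\,d\xi$, where $\tilde g'=g$. This integral is finite because volume decays exponentially in the cusps, and it tends to infinity with $o$. Its gradient vanishes at the minimum, which gives $\int_Pf_i=0$ for all $i$.

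Now set

$$B(r)=\sum_i\big(|\nabla f_i|^2-2f_i^2\big)=g'^2+\frac{3g^2}{\sinh^2r}-2g^2.$$

On $\mathcal B$ we have $g'=\frac12(1-3\sigma)(1-\sigma)$ and $g/\sinh r=\frac12(1-\sigma)^2$, and $g$ increases. Hence $B$ is strictly decreasing there, and it clearly is so outside as well.

On $\mathcal B$ these formulas give $B=(1-\sigma)^2(1-5\sigma+3\sigma^2)$, with boundary value $B_0=-4/27$. The volume element is proportional to $\sigma(1-\sigma)^{-4}d\sigma$, so

$$\int_{\mathcal B}B\ \propto\ \left[\frac{\sigma^2(1-3\sigma)}{1-\sigma}\right]_0^{1/3}=0.$$

The function $B-B_0$ is positive inside $\mathcal B$ and negative outside, and $P$ is not a ball. Therefore

$$\int_PB<\int_{\mathcal B}(B-B_0)+B_0|P|=B_0\big(|P|-|\mathcal B|\big)\le0.$$

So some $f_i$ has Rayleigh quotient below $2$. ∎

## IV. Symmetry of the space-time quanta

### A. The 24 cusps

Let $\mathcal R$ be the group generated by the reflections $w\mapsto w-2\langle w,r_\alpha\rangle r_\alpha$. Let $\mathcal N$ be the set of null vectors $w=(n;y)$ with $n$ odd and positive and $y\in D_4^*$. Let $\chi$ be the nontrivial Dirichlet character modulo 4.

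**Lemma 2.** *For each $w=(n;y)\in\mathcal N$ there is a unique $q(w)\in\mathcal Q$ with $y\equiv q(w)\pmod{2D_4}$. The orbit $\mathcal Rw_q$ consists of the primitive vectors of $\mathcal N$ with $q(w)=q$. For odd $l>0$ we have $q(lw)=\chi(l)q(w)$.*

*Proof.* Since $\langle w,r_\alpha\rangle=y\cdot\alpha-n$ is an integer, the reflections preserve $\mathcal N$, primitivity in $\mathbb Z\oplus D_4^*$, and the class of $y$ modulo $2D_4$.

If $\langle w,r_\alpha\rangle>0$, the reflection in $r_\alpha$ lowers $n$. After finitely many steps $w$ therefore represents a point at infinity of $\mathcal C$, that is, a vertex. If $w$ is primitive, it then equals some $w_q$.

Distinct elements of $\mathcal Q$ are incongruent, because $|q-q'|^2\le4$ while nonzero vectors of $2D_4$ have squared length at least 8. Finally, $4q\in2D_4$, which gives the rule for multiples and extends $q(w)$ to all of $\mathcal N$. ∎

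At the cusp $q$ we use the height $t=|\langle w_q,\xi\rangle|^{-1}$. For $q=e_1$, set $\mathbf u=t(\xi^2,\xi^3,\xi^4)$. The metric is then $(dt^2+d\mathbf u^2)/t^2$, and

$$\xi^0=\frac{t^2+|\mathbf u|^2+1}{2t},\qquad\xi^1=\frac{t^2+|\mathbf u|^2-1}{2t}.\tag{7}$$

The walls through this cusp are $u_i=\pm1$, so $\mathcal R$ contains the translations by $4\mathbb Z^3$. Write $y=(y_1,\mathbf y)$, $b=n-y_1$ and $b'=n+y_1$, so that $bb'=|\mathbf y|^2$. For $b>0$,

$$|\langle w,\xi\rangle|=\frac b{2t}\left(t^2+|\mathbf u-\mathbf y/b|^2\right).\tag{8}$$

For a function $h$ on $\mathcal Q$ and $\mathrm{Re}\,s>3$, define the Eisenstein series

$$E_h(\xi,s)=\sum_{w\in\mathcal N\ \text{primitive}}h(q(w))\,|\langle w,\xi\rangle|^{-s}.$$

Its mean over the horosphere of height $t$ at the cusp $q$ has the form $h(q)t^s+(\Phi(s)h)(q)\,t^{3-s}$. This defines the scattering matrix $\Phi$.

We use the standard spectral theorem for quotients of finite volume [17]. It states that $E_h$ and $\Phi$ continue meromorphically, and that $L^2(\mathcal R\backslash\mathbb H^4)$ is the orthogonal sum of three parts:

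1. A continuous part, with spectrum $[9/4,\infty)$.
2. The closed span of the cusp forms, which are the eigenfunctions whose horospherical means vanish at every cusp.
3. The residues of the $E_h$ at their poles in $(3/2,3]$. These poles are simple and are the poles of $\Phi$. A pole at $s$ contributes the eigenvalue $s(3-s)$, with multiplicity equal to the rank of the residue of $\Phi$.

The presence of reflections causes no difficulty, since the orientation-preserving subgroup of $\mathcal R$ has the same cusps and the same Eisenstein series.

### B. Five eigenspaces

Let $(A_jh)(q)$ be the mean of $h(q')$ over the vertices with $q\cdot q'=j$, where $j\in\{0,\pm\frac12,\pm1\}$. The stabilizer of $q$ in $W(F_4)$ is transitive on each of these sets. Hence $\Phi$ is a linear combination of the $A_j$.

The set $\mathcal Q$ is the union of three 16-cells, each consisting of four orthogonal pairs $\pm q$. The operators $A_j$ have the following joint eigenspaces, with eigenvalues $\omega(j)$. The polynomials in the last column are derived below.

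| Functions on $\mathcal Q$ | Dimension | $\omega(\frac12)$ | $\omega(0)$ | $R(z)$ |
|---|---|---|---|---|
| constant | 1 | $1$ | $1$ | $(1-z)(1+4z)$ |
| constant on each 16-cell, total sum zero | 2 | $-\frac12$ | $1$ | $-\frac12(1+2z)(1-8z)$ |
| even, sum zero on each 16-cell | 9 | $0$ | $-\frac13$ | $-z(1+4z)(1-8z)$ |
| linear | 4 | $\frac12$ | $0$ | $\frac12(1-4z^2)$ |
| odd, orthogonal to the linear functions | 8 | $-\frac14$ | $0$ | $-\frac14(1-16z^2)$ |

In every row $\omega(1)=1$, and $\omega$ has the same parity as $h$.

For even $h$, the operator $A_{1/2}$ averages over the other two 16-cells, and $A_0$ averages over the six vertices orthogonal to $q$ in its own. This gives the first three rows. For odd $h$ we have $A_0h=0$ and

$$\sum_{q'}(q\cdot q')h(q')=2h(q)+8(A_{1/2}h)(q).$$

The left side is $6h(q)$ for linear $h$ and vanishes on the orthogonal complement. This gives the last two rows.

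### C. The scattering matrix

Put $z=2^{-s}$. Let $\psi=\chi^2$ on the even eigenspaces and $\psi=\chi$ on the odd ones, so that $L(s,\chi^2)=(1-2^{-s})\zeta(s)$.

**Proposition.** *On each of the five eigenspaces, $\Phi(s)$ is the scalar*

$$\varphi(s)=2^{2s-3}\pi^{3/2}\,\frac{\Gamma(s-\frac32)\,\zeta(2s-3)}{\Gamma(s)\,\zeta(2s-2)}\;\frac{L(s-2,\psi)}{L(s,\psi)}\;\frac{R(z)}{1-4z^2}.\tag{9}$$

*Proof.* Take $h(q)=\omega(q\cdot e_1)$, which lies in the given eigenspace, and put $j(w)=q(w)\cdot e_1$. Average $E_h$ over $\mathbb R^3/4\mathbb Z^3$ using Eq. (8), and unfold the translations. This gives

$$\varphi(s)=\frac{2^s\pi^{3/2}\Gamma(s-\frac32)}{64\,\Gamma(s)}\,\frac{S(s)}{L(s,\psi)},\qquad S(s)=\sum_w\omega(j(w))\,b^{-s}.\tag{10}$$

Here $w$ runs over all vectors of $\mathcal N$ with $b>0$, with $\mathbf y$ taken modulo $4b\mathbb Z^3$. By Lemma 2, the division by $L(s,\psi)$ removes the imprimitive vectors.

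*Odd primes.* For odd $d$, let $N(d)$ count the vectors $\mathbf k$ modulo $d$ with $d\mid|\mathbf k|^2$. This function is multiplicative. For an odd prime $\ell$ we have $N(\ell)=\ell^2$, because a nonsingular conic has $\ell+1$ points.

For $\nu\ge2$, separate the solutions divisible by $\ell$ and lift the others by Hensel's lemma. This gives

$$N(\ell^\nu)=(\ell^2-1)\ell^{2\nu-2}+\ell^3N(\ell^{\nu-2}),$$

and hence

$$\sum_{\nu\ge0}N(\ell^\nu)X^\nu=\frac{1-\ell^2X^2}{(1-\ell^2X)(1-\ell^3X^2)}.$$

Taking the product over odd primes, we obtain

$$Z(s):=\sum_{d\ \rm odd}\frac{\psi(d)N(d)}{d^s}=L(s-2,\psi)\,\frac{(1-8z^2)\,\zeta(2s-3)}{(1-4z^2)\,\zeta(2s-2)}.\tag{11}$$

*The prime 2.* If $y$ is integral, then $|y|^2=n^2\equiv1\pmod4$, so exactly one coordinate of $y$ is odd. There are thus three cases. In each, the Chinese remainder theorem separates the factor $N(d)$ from a count modulo a power of 2.

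(i) *$y$ is half-integral.* Then $b=d/2$ with $d$ odd. The vector $\mathbf k=2\mathbf y$ has odd entries, is taken modulo $4d$, and satisfies $d\mid|\mathbf k|^2$.

Every such $\mathbf k$ occurs. Indeed, writing $|\mathbf k|^2=dd'$, we have $dd'\equiv3\pmod8$, so $n=(d+d')/4$ is odd. There are $8N(d)$ classes. The congruence $b\equiv1-j\pmod2$ gives $j=\chi(d)/2$. The contribution to $S$ is $8z^{-1}\omega(\frac12)Z$.

(ii) *$y$ is integral and $y_1$ is even.* Then $j=0$ and $b=d$ is odd. The vector $\mathbf y$ modulo $4d$ has exactly one odd entry and satisfies $d\mid|\mathbf y|^2$.

Every such vector occurs, since $bb'\equiv1\pmod4$ makes $n=(b+b')/2$ odd. There are $24N(d)$ classes, and the contribution is $24\,\omega(0)Z$.

(iii) *$y$ is integral and $y_1$ is odd.* Write $\mathbf y=2\mathbf k$, $b=2b_1$ and $b'=2b_2$. The conditions are that $|\mathbf k|^2=b_1b_2$ and that $b_1+b_2$ is odd, with $\mathbf k$ taken modulo $4b_1$. Since $|\mathbf k|^2$ is even, $(0,\mathbf y)\in2D_4$. Hence $j=\chi(y_1)=\chi(b_2-b_1)$.

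Put $b_1=2^\nu d$ with $d$ odd, and count $\mathbf k$ modulo $2^{\nu+2}$. For $\nu\ge1$, the number $|\mathbf k|^2$ must be exactly divisible by $2^\nu$. Recall that a sum of three squares is divisible by 4 only if all three are even.

- If $\nu=0$, there are 24 classes with two odd entries, for which $j=\chi(d)$. There are 8 classes with no odd entry, for which $j=-\chi(d)$.
- If $\nu=2i\ge2$, then $\mathbf k=2^i\mathbf k'$ with $|\mathbf k'|^2$ odd, and $j=\chi(d)\chi(|\mathbf k'|^2)$. There are $24\cdot8^i$ classes with $j=\chi(d)$ and $8\cdot8^i$ classes with $j=-\chi(d)$.
- If $\nu=2i+1$, then $\mathbf k=2^i\mathbf k'$, where $\mathbf k'$ has exactly two odd entries. There are $192\cdot8^i$ classes. Adding 2 to the even entry changes $b_2$ by 2 modulo 4, so the two signs of $j$ occur equally often.

Since $b^{-s}=z^{\nu+1}d^{-s}$, the contribution is $(32z+192z^2)Z/(1-8z^2)$ for even $\omega$, and $16zZ/(1-8z^2)$ for odd $\omega$.

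Adding the three cases gives $S=8R(z)Z/[z(1-8z^2)]$, where

$$R(z)=\big(\omega(\tfrac12)+3\omega(0)z\big)(1-8z^2)+\begin{cases}4z^2+24z^3,&\omega\text{ even},\\ 2z^2,&\omega\text{ odd}.\end{cases}$$

These are the polynomials in the table. Equations (10) and (11) now give Eq. (9). ∎

Equation (9) admits three checks.

- Each of the five functions has $\varphi(3/2)=-1$, in agreement with unitarity.
- The residue at $s=3$ on constants is $144/\pi^2=24\cdot8/|\mathcal C|$, the total cusp cross-section divided by the volume.
- Taking $h=1$ on the vertices $\pm e_i$ and $h=2^{-s}$ on the other sixteen reproduces the constant term found in [13] for the full integral Lorentz group.

## V. Space-time quanta and the spectral gap

### A. The residual eigenvalues

In $(3/2,3]$, the only possible poles of Eq. (9) are those of $L(s-2,\chi^2)$ at $s=3$ and of $\zeta(2s-3)$ at $s=2$.

At $s=3$ we have $z=1/8$. The factor $1-8z$ cancels the pole on the spaces of dimension 2 and 9. Only the constants remain, and they give the simple eigenvalue $0$.

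At $s=2$ we have $z=1/4$. On the three even spaces the pole is cancelled by $L(0,\chi^2)=0$. On the space of dimension 8 it is cancelled by $1-16z^2$. On the linear functions it survives, because $L(0,\chi)=1/2$:

$$\operatorname*{Res}_{s=2}\varphi(s)=\frac{3}{2L(2,\chi)}\ne0.\tag{12}$$

The residual spectrum therefore consists of $0$ and of the eigenvalue $2(3-2)=2$. The eigenfunctions for the latter are

$$f_v=\operatorname*{Res}_{s=2}E_h,\qquad h(q)=v\cdot q,\quad v\in\mathbb R^4.\tag{13}$$

They transform as a vector under $W(F_4)$.

### B. Exclusion of small cusp forms

**Lemma 3.** *Every cusp form on $\mathcal C$ has eigenvalue at least $\pi^2/4$.*

*Proof.* Divide $\mathcal C$ into 24 congruent regions according to which cusp height is largest. The region of $e_1$ is cut out of $\mathcal C$ by $\xi^1\ge|\xi^2|+|\xi^3|+|\xi^4|$. Inside this cone, the inequalities for the six walls through $w_{e_1}$ imply all the others. By Eq. (7), the region is

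$$F=\Big\{(\mathbf u,t):\ |u_i|\le1,\quad t^2\ge1+\sum_i|u_i|(2-|u_i|)\Big\}.\tag{14}$$

We call its lower boundary the floor. The floor lies in hyperplanes through the centre $(1;0)$ of $\mathcal C$. On $F$ we have $t\ge1$, and the side walls $|u_i|=1$ occur only for $t\ge\sqrt2$. For $t\ge2$ the horizontal section is the whole cube $[-1,1]^3$, and a cusp form has mean zero on it.

It suffices to prove

$$\int_F|\nabla f|^2\ge\frac{\pi^2}{4}\int_Ff^2\tag{15}$$

for real $f$ with this mean-zero property, and then to sum over the 24 regions. Decompose $f$ by parity under the three reflections $u_i\mapsto-u_i$. The components are orthogonal in both integrals, so we treat them separately.

Suppose $f$ is odd in some $u_i$. Each line in that direction meets $F$ in a symmetric interval of length at most 2. On it $\int(\partial_if)^2du_i\ge\frac{\pi^2}{4}\int f^2du_i$. Since $|\nabla f|^2\ge t^2(\partial_if)^2$ and $t\ge1$, Eq. (15) follows.

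Now suppose $f$ is even in all three variables. For $t\ge2$ it expands in the nonconstant products $\prod_i\cos(\pi k_iu_i)$, so

$$\int_{F\cap\{t\ge2\}}t^2|\partial_{\mathbf u}f|^2\ge4\pi^2\int_{F\cap\{t\ge2\}}f^2.\tag{16}$$

For a vector field $V$ on a region $\Omega$ with outward normal $\hat n$, integrating $|\nabla f+fV|^2\ge0$ gives

$$\int_\Omega|\nabla f|^2\ge\int_\Omega(\operatorname{div}V-|V|^2)f^2-\int_{\partial\Omega}f^2\,V\cdot\hat n.\tag{17}$$

If $V$ is vertical, the same inequality holds with only $t^2(\partial_tf)^2$ on the left. We apply it below and above the height $\sqrt2$.

*The region $t\le\sqrt2$.* Take $V=\frac23\nabla\xi^0$. This field is radial about the centre, and hence tangent to the floor. Equations (7) and (14) give $1\le\xi^0\le t\le\sqrt2$. Since $\Delta\xi^0=4\xi^0$ and $|\nabla\xi^0|^2=(\xi^0)^2-1$,

$$\operatorname{div}V-|V|^2=\tfrac83\xi^0-\tfrac49\big((\xi^0)^2-1\big)\ge\tfrac83.$$

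On the top face $t=\sqrt2$,

$$V\cdot\hat n=\frac{t^2-1-|\mathbf u|^2}{3t}\le\frac1{3\sqrt2}<\frac14.\tag{18}$$

*The region $t\ge\sqrt2$.* Take $V=(\beta(t)-\frac32)\,t\partial_t$, where

$$\frac1{\beta(t)}=\frac47-\frac{11}{10}\ln\frac t{\sqrt2}\quad(\sqrt2\le t\le2),\qquad\beta(t)=\beta(2)\quad(t\ge2).$$

Since $\ln2<0.7$, we have $7/4\le\beta<6$. Direct differentiation gives

$$\operatorname{div}V-|V|^2=\tfrac94+t\beta'-\beta^2.$$

For $t<2$ this equals $\frac94+\frac1{10}\beta^2>\frac52$. For $t>2$ we add the horizontal energy (16), which has not yet been used, and obtain at least $\frac94-36+4\pi^2>\frac52$.

This field is tangent to the side walls and points into $F$ along the floor, so those boundary terms in Eq. (17) are nonnegative. On the face $t=\sqrt2$ it has $V\cdot\hat n=-\frac14$, which outweighs the term (18) from the lower region. The term at infinity tends to zero along a sequence of heights, because $V$ is bounded and $f\in L^2$.

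Adding the two regions gives $\int_F|\nabla f|^2\ge\frac52\int_Ff^2$. Since $5/2>\pi^2/4$, Eq. (15) holds. ∎

Because $\pi^2/4>9/4$, the spectrum below $9/4$ is entirely residual. Section V.A and the spectral theorem now give Eq. (6) with the stated multiplicities. This proves Theorem 2, and with it Theorem 3. ∎

## VI. Physical and geometric implications

On the 24-cell, the operator $\mathcal T$ of Eq. (5) has a least nonzero value $\sqrt2\,\kappa\ell_{\rm Pl}$, carried by exactly four states. Its continuum begins at $\frac32\kappa\ell_{\rm Pl}$. Every other cell has a shorter nonzero interval. If $\mathcal C$ is instead read as a region of Euclidean space-time with curvature radius $a$ and reflecting walls, the same theorem gives a massless scalar field a first excitation at $\sqrt2M$ and a continuum above $\frac32M$.

Theorem 2 also has two consequences in hyperbolic geometry. The first is a four-dimensional counterpart of the bounds of Buser and of Otal and Rosas on small eigenvalues of surfaces [18].

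**Corollary 1.** *Let $Y$ be a complete hyperbolic 4-manifold glued from $N$ copies of $\mathcal C$. Counted with multiplicity, $Y$ has at most $N$ Laplace eigenvalues in $[0,2)$ and at most $5N$ in $[0,9/4)$. In particular, every manifold glued from one 24-cell has $\lambda_1\ge2$.*

*Proof.* Restriction to the cells embeds $H^1(Y)$ in the direct sum of $N$ copies of $H^1(\mathcal C)$, preserving the $L^2$ norm and the energy. Apply the min–max principle and Theorem 2. ∎

This covers all the minimal-volume manifolds of [8], with no congruence hypothesis.

**Corollary 2.** *The group $O^+(4,1;\mathbb Z)$, its congruence subgroup of level two, and $SO^+(4,1;\mathbb Z)$ have no Laplace spectrum in $(0,9/4)$.*

*Proof.* The first two groups contain $\mathcal R$ and the matrix $\mathrm{diag}(1,-1,-1,-1,-1)$. This matrix changes the sign of each function (13), so none of them is invariant.

A function invariant under the third group splits into parts that are even and odd under $O^+(4,1;\mathbb Z)$. The even part has just been treated. The odd part vanishes on the walls of $\mathcal C$, and the Dirichlet spectrum of any domain in $\mathbb H^4$ lies in $[9/4,\infty)$. ∎

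For $SO^+(4,1;\mathbb Z)$, this proves the absence of exceptional eigenvalues that Lauret tested numerically [19].

The physical scope of these results is limited. Theorem 1 concerns integrable representations and is kinematical, so it has no bearing on the Yang–Mills mass gap. The gapped representations contain no light particles. They also contain both signs of the energy, since a rotation by $\pi$ in the $(\xi^3,\xi^4)$ plane reverses $p^0$. Finally, the definition of a cell is a modelling assumption. Theorem 3 selects the 24-cell within that class and assigns no particles to its vertices.

## VII. Conclusion

In Snyder space-time, a lower bound of any kind on the mass squared forces a mass gap. Its sharp value is $\hbar/(\kappa\ell_{\rm Pl}c)$, half the value proposed in [2]. The momentum space above the gap is hyperbolic, and the regular 24-cell sits in it with all its vertices on the threshold shell. Its spectrum is exactly $\{0\}\cup\{2\}\cup[9/4,\infty)$, with a single four-dimensional vector multiplet at the eigenvalue $2$. Among all right-angled polytopes with vertices on that shell, it alone has the largest spectral gap. It remains open whether some manifold glued from one 24-cell has an eigenvalue in $[2,9/4)$.
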